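\documentclass[aps,prd,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{An exchange inequality and the light quark mass dependence\\ of heavy-light mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that relativistic kinematics makes all heavy-light meson levels shift equally when the light quark mass changes. We find the law that this kinematics does imply. For $H=\sqrt{\mathbf p^2+m^2}+V$, the spectra for any two masses obey an exchange inequality that does not involve $V$ and is classically an equality. It bounds the average level shift by that of a free quark and excludes a common shift. For linear confinement we prove a matching lower bound with an explicit error. Each shift on the leading trajectory is also bounded in terms of a level spacing. In the semiclassical flux tube model, the universal quantity is the shift of the radial quantum number. The resulting formula reproduces the published shifts of the orbitally excited states three times more accurately than any common shift.
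\end{abstract}

\maketitle

\section{Introduction}

Orbital excitations are now known in all four heavy-light (HL) families, $D$, $D_s$, $B$ and $B_s$. In several multiplets the strange state lies about 100 MeV above its nonstrange partner. Predictions for the missing states depend on how far this pattern continues.

Allen, Coleman, Olsson and Veseli \cite{ACOV} proposed the principle of universal light quark mass dependence (UMD). In the heavy quark limit they write the excitation energy $E=M-m_Q$ as
\begin{equation}\label{umd}
E_{n\ell}(m)=E_{n\ell}(0)+\beta m^2+\dots ,
\end{equation}
with one $\beta$ for all states. They attribute this to relativistic kinematics and find violations of about 10 MeV in the relativistic flux tube (RFT) model. Their analytic argument applies the Feynman-Hellmann theorem to a second derivative, which omits the change of the wave function. In their potential model $\beta=\langle 1/2|\mathbf p|\rangle$, and this depends on the state.

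Later Regge analyses use an additive quark mass, or the $m^{3/2}$ correction of a rigidly rotating string \cite{string}, for radial as well as orbital excitations \cite{Regge}. The rigorous relativistic bounds of Ref.~\cite{Hall} need the potential as input. Potential-independent control of the mass dependence is known for the Schr\"odinger equation, from the inequalities of Bertlmann and Martin \cite{BM} and the monotonicity theorem of Stubbe \cite{Stubbe}. The closest relativistic work is that of Harrell and Y{\i}ld{\i}r{\i}m Yolcu \cite{HY}, whose sum rule inequalities concern the spectrum at a single mass. We know of no earlier counterpart of the relations between two relativistic spectra proved here.

In Sec.~II we review the data, find the mass dependence of the flux tube, and prove our main result, the exchange inequality (\ref{exchange}). In Sec.~III we obtain the two-sided law (\ref{twosided}) for the average shift. In Sec.~IV we bound individual shifts. This turns the quark mass relation of Ref.~\cite{ACOV}, which has an adjustable momentum, into an inequality with no free parameter. In Sec.~V we predict the strange spectra from the nonstrange ones.

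\section{The Dependence on the Light Quark Mass}

We write $m_u$ for the nonstrange mass and $\Delta=E(m_s)-E(m_u)$ for the shift of a level.

\subsection{Measured shifts}

For the charmed states of natural parity the shifts are \cite{PDG}
\begin{equation}
\begin{array}{ll}
1^3S_1:\ 102\ {\rm MeV},&\quad 1^3P_2:\ 108\ {\rm MeV},\\
1^3D_3:\ \phantom{0}97\ {\rm MeV},&\quad 2^3S_1:\ \phantom{0}87\ {\rm MeV}.
\end{array}
\end{equation}
The last two are uncertain by about 10 MeV. For bottom mesons the $1^3S_1$ shift is 91 MeV and the $1^3P_2$ shift is about 100 MeV. These states span less than 800 MeV of excitation, so they cannot distinguish a constant shift from a slowly varying one.

\subsection{A semiclassical law for the flux tube}

Consider a straight string of tension $a$ with one end fixed, and omit the Coulomb term. Let $\sin\theta$ be the transverse velocity of the quark and $W=\sqrt{p_r^2+m^2}$. The conserved quantities are \cite{AGOV}
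\begin{eqnarray}
E&=&W\sec\theta+ar\,\theta/\sin\theta ,\label{E}\\
J&=&rW\tan\theta+ar^2f(\theta),\label{J}
\end{eqnarray}
where $f=(\theta-\sin\theta\cos\theta)/(2\sin^2\theta)$ rises from $0$ to $f(\pi/2)=\pi/4$. At given $E$ and $J$ they define a function $W(r)$ that does not involve $m$. The quantization condition is
\begin{equation}
\pi\left(n-\tfrac12\right)=\int dr\,\sqrt{W^2-m^2}\,,
\end{equation}
which Ref.~\cite{AGOV} analyzed for $m=0$. Define $R$ by
\begin{equation}\label{R}
\int\frac{dr}{\sqrt{W^2-m^2}}=\frac Ra\arccosh\frac Em\,.
\end{equation}
By scaling, $R$ depends only on $E/m$ and on $j=\pi aJ/E^2$, with $0\le j<1$. Differentiation gives
\begin{equation}\label{law}
\left(\frac{\partial n}{\partial m^2}\right)_{E,J}=-\frac{R}{2\pi a}\arccosh\frac Em\,.
\end{equation}

For $J=0$ we have $W=E-ar$ and $R=1$, the familiar WKB result for a linear potential \cite{WKB}. We now show that it extends to all angular momenta at high excitation:
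\begin{equation}\label{Rlimit}
R=1+O\big(1/\ln(E/m)\big)\quad\mbox{for every fixed }j<1 .
\end{equation}

Equations (\ref{E}) and (\ref{J}) are equivalent to
\begin{equation*}
E=\max_{0\le v\le1}\Big[\frac{Jv}{r}+W\sqrt{1-v^2}+ar\!\int_0^1\!\!dx\sqrt{1-x^2v^2}\Big],
\end{equation*}
since the bracket is concave in $v=\sin\theta$ and is stationary when (\ref{J}) holds. Differentiating at the maximum,
\begin{equation}\label{Wp}
W'=-a+\frac Wr\tan^2\theta .
\end{equation}
The maximum is convex in $(r,W)$ and nondecreasing in $W$. For $J>0$, $W(r)$ is therefore concave and positive on an interval $(r_-,r_+)$, and vanishes at its ends. The interval contains $r_0=\sqrt{4J/\pi a}$, because the maximum at $r=r_0$, $W=0$ is $\sqrt{\pi aJ}<E$.

Let $m\to0$ at fixed $E$ and $J$. Only the two ends can make (\ref{R}) diverge. Near $r_-<r_0$, Eq.~(\ref{J}) gives $W\tan\theta\ge J/r-\pi ar/4>0$. By (\ref{Wp}), $(W^2)'$ is then bounded away from zero, so this end contributes a bounded amount. Near $r_+>r_0$ we have $f\le J/ar^2<\pi/4$. Thus $\tan\theta$ is bounded and $W'=-a+O(W)$. This end contributes
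\begin{equation*}
\int_m\frac{dW}{[a+O(W)]\sqrt{W^2-m^2}}=\frac1a\Big[\ln\frac Em+O(1)\Big],
\end{equation*}
which proves (\ref{Rlimit}).

The logarithm is a string effect. For a linear potential, $W^2=(E-ar)^2-J^2/r^2$ has simple zeros at both ends, and there is no logarithm when $J>0$.

At finite energy we can also evaluate $R$ for circular orbits, the opposite extreme from $J=0$. There $W=m$ and $W'=0$, so that
\begin{equation*}
ar=m\tan^2\theta,\qquad E/m=(1+\theta\tan\theta)\sec\theta .
\end{equation*}
The derivative of (\ref{E}) gives $r\theta'=-\theta\tan\theta/(2\tan\theta-\theta)$. The integral (\ref{R}) becomes $\pi/\sqrt{-mW''}$, with $W''$ obtained from (\ref{Wp}). Hence
\begin{equation}\label{Rcirc}
R=\frac{\pi\sin\theta}{\arccosh(E/m)}
\left[\cos^2\theta+\frac{2\theta}{2\tan\theta-\theta}\right]^{-1/2}.
\end{equation}
This tends to $\pi/3=1.047$ as $E/m\to1$. It equals $1.05$, $1.06$ and $1.09$ at $E/m=1.45$, $4.7$ and $11.3$.

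The spectra of Ref.~\cite{ACOV} have $E/m<8$, where the two extreme orbits differ by less than 10\%. We have not proved that intermediate orbits lie between them. At finite energy $R=1$ is thus an approximation, which we test in Sec.~V.

With $\partial E/\partial n\simeq\pi a/E$ \cite{AGOV}, it gives $\partial E/\partial m^2\simeq\ln(2E/m)/2E$. This replaces the constant $\beta$ of Eq.~(\ref{umd}). Its slow fall explains why UMD works for low states.

\subsection{An exact result for potential models}

We turn to the quantum Hamiltonian
\begin{equation}\label{H}
H=\omega+V,\qquad \omega=\sqrt{\mathbf p^2+m^2},\qquad m>0 .
\end{equation}
The interaction $V$ is independent of $m$ and commutes with $\mathbf r$. It need not be central and may act on spin. The levels $E_j(m)$ are listed with multiplicity. We assume that

(i) $\kappa|\mathbf p|+V$ is bounded below for some $0<\kappa<1$;

(ii) $Z(m)=\sum_je^{-tE_j(m)}$ is finite for all $t>0$.

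\noindent Both hold for $V=ar-k/r$ with $k<2/\pi$, since $1/r\le\frac\pi2|\mathbf p|$ \cite{Herbst}. This covers the value $k=0.524$ of Ref.~\cite{ACOV}.

Take one bound quark of mass $m$ and one free quark of mass $\mu$. A weighted count of their states below total energy $z$ is
\begin{equation}
N(m,\mu)=\sum_j\int d^3q\,\Big(z-E_j(m)-\sqrt{q^2+\mu^2}\Big)_+^2 ,
\end{equation}
where $x_+=\max(x,0)$. Only finitely many levels contribute.

{\it For every such $V$, every $z$, and all $m_s>m_u>0$,}
\begin{equation}\label{exchange}
N(m_s,m_u)\ \ge\ N(m_u,m_s).
\end{equation}

If $\sum_j$ is replaced by the phase space integral, interchanging $\mathbf p$ and $\mathbf q$ makes the two sides equal. Exchange of the masses is thus a classical symmetry of the state count, and quantum mechanics can break it in only one direction. The proof has three steps.

{\it A sum rule.} The replacement $\mathbf p\to\mathbf p+\boldsymbol\xi$ is effected by $e^{i\boldsymbol\xi\cdot\mathbf r}$ and leaves the levels unchanged. It makes $\omega$ the Euclidean length of $(\mathbf p+\boldsymbol\xi,m)$. In the four variables $(\boldsymbol\xi,m)$, the gradient of $\omega$ at $\boldsymbol\xi=0$ is the unit vector $u=(\mathbf p,m)/\omega$. The Laplacian of $\omega$ is $3/\omega=(3/m)\partial_m\omega$.

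For any one of these variables $\lambda$, second order perturbation theory gives
\begin{eqnarray*}
\partial_\lambda^2\Tr F(H)&=&\Tr[F'(H)\,\partial_\lambda^2\omega]\\
&&+\sum_{jk}|\langle j|\partial_\lambda\omega|k\rangle|^2F'[E_j,E_k].
\end{eqnarray*}
Here $F'[x,y]=(F'(x)-F'(y))/(x-y)$, and $F'[x,x]=F''(x)$. The perturbation is bounded and analytic for $m>0$. The formula therefore holds for $F=e^{-tE}$ and for any $C^2$ function that vanishes at large $E$.

We add the four equations. The $\boldsymbol\xi$ derivatives on the left vanish, leaving
\begin{equation}\label{sumrule}
\mathcal D_m\Tr F(H)=\sum_{jk}w_{jk}\,F'[E_j,E_k],
\end{equation}
where
\begin{equation*}
\mathcal D_m=\partial_m^2-\frac3m\partial_m,\qquad
w_{jk}=\sum_{\alpha=1}^4|\langle j|u_\alpha|k\rangle|^2 .
\end{equation*}
The weights are symmetric, and $\sum_kw_{jk}=1$ because $u^2=1$. Following Harrell and Stubbe \cite{HS}, we use $F'[x,y]\le\frac12[F''(x)+F''(y)]$, which holds when $F''$ is convex. For such $F$,
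\begin{equation}\label{wave}
\mathcal D_m\Tr F(H)\le\Tr F''(H).
\end{equation}

{\it The free quark.} Let $g(x,\mu)=\int d^3q\,(x-\sqrt{q^2+\mu^2})_+^2$ and $Q=x^2-\mu^2$. Then $\partial_x^2g=\frac{8\pi}3Q^{3/2}$ for $x>\mu$, and it vanishes otherwise. Direct differentiation gives
\begin{equation*}
\mathcal D_\mu Q^{3/2}=\partial_x^2Q^{3/2}=6Q^{1/2}+3\mu^2Q^{-1/2}>0 .
\end{equation*}
Both $Q^{3/2}$ and its first derivatives vanish at $x=\mu$. Hence $\partial_x^2g$ is convex in $x$, and two integrations give $\mathcal D_\mu g=\partial_x^2g$. Equation (\ref{wave}) with $F(E)=g(z-E,\mu)$ now reads
\begin{equation}\label{hyp}
\mathcal D_mN\le\mathcal D_\mu N .
\end{equation}
Locally $N$ is a finite sum over analytic eigenvalue branches, so it is $C^2$ in $(m,\mu)$.

{\it Integration.} We finish with a maximum principle argument of the kind used for hyperbolic equations \cite{PW}. Put $m=\sigma+\tau$, $\mu=\sigma-\tau$ and
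\begin{equation*}
A=(m\mu)^{-3/2}\,[N(m,\mu)-N(\mu,m)] .
\end{equation*}
Add (\ref{hyp}) to the same inequality with $m$ and $\mu$ interchanged. Since $\mathcal D_m\,m^{3/2}=m^{3/2}(\partial_m^2-15/4m^2)$, the result is
\begin{equation*}
-\partial_\sigma\partial_\tau A\ge hA,\qquad
h=\frac{15}4\Big(\frac1{\mu^2}-\frac1{m^2}\Big).
\end{equation*}

Clearly $A=0$ at $\tau=0$. Also $\omega\ge\kappa|\mathbf p|+\sqrt{1-\kappa^2}\,m$, so (i) gives $E_j(m)\ge\sqrt{1-\kappa^2}\,m-{\rm const}$. Therefore $A=0$ for $\sigma\ge\sigma_1$, with $\sigma_1$ large enough. Integration over a rectangle yields
\begin{equation*}
A(\sigma,\tau)\ge\int_\sigma^{\sigma_1}\!d\sigma'\!\int_0^\tau\!d\tau'\,hA\equiv\mathcal KA .
\end{equation*}
On this rectangle $m'\ge\mu'\ge\mu>0$, so $h$ is nonnegative and bounded. Iteration gives $A\ge\mathcal K^nA$, while $|\mathcal K^nA|\le C^n\max|A|/(n!)^2\to0$. Thus $A\ge0$, which proves (\ref{exchange}).

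\section{The Average Shift}

\subsection{Upper bound}

Define the average shift at inverse temperature $t$, and its value for a free quark, by
\begin{eqnarray}
\bar\Delta(t)&=&\frac1t\ln\frac{Z(m_u)}{Z(m_s)},\\
\Delta_{\rm free}(t)&=&\frac1t\ln\frac{m_u^2K_2(m_ut)}{m_s^2K_2(m_st)} .
\end{eqnarray}
Lowering $t$ brings more levels into the average. Multiply (\ref{exchange}) by $e^{-tz}$ and integrate over $z$. Using $\int d^3q\,e^{-t\sqrt{q^2+\mu^2}}=4\pi\mu^2K_2(\mu t)/t$, we find
\begin{equation}\label{upper}
\bar\Delta(t)\le\Delta_{\rm free}(t)\le\tfrac14(m_s^2-m_u^2)\,t .
\end{equation}
The last step follows from $(x^2K_2)'=-x^2K_1$ and $K_1/K_2\le x/2$.

If every level shifted by at least some $\Delta>0$, we would have $\bar\Delta(t)\ge\Delta$ for all $t$. This contradicts (\ref{upper}) at small $t$. {\it No potential obeying (i) and (ii) has a common level shift.} The logarithmic potential, whose nonrelativistic spacings are independent of mass \cite{QR}, grows too slowly to obey (ii).

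\subsection{Lower bound}

For linear confinement the free quark value is the actual law. {\it Let $V=ar+U$, where $0\le U\le U_0$ up to an additive constant. Then for all $t>0$ and $m_s>m_u>0$,}
\begin{equation}\label{twosided}
\frac{1-tU_0/6}{1+at^2/3\pi}\ \le\ \frac{\bar\Delta(t)}{\Delta_{\rm free}(t)}\ \le\ 1 .
\end{equation}

The ratio tends to one as $t\to0$, uniformly in the masses. For $U=0$ and $a=0.18$ GeV$^2$, the window has width 2\% at $1/t=1$ GeV and 7\% at $1/t=0.5$ GeV. In the latter case the masses $m_u=300$ MeV and $m_s=495$ MeV give $56<\bar\Delta<62$ MeV. The lower bound allows a smeared Coulomb term, but not a singular one.

To prove it, take $F=e^{-tE}$ in (\ref{sumrule}). With $x=t(E_k-E_j)/2$,
\begin{equation*}
t^2Z-\mathcal D_mZ=t^2\sum_{jk}w_{jk}\,e^{-t(E_j+E_k)/2}\Big(\cosh x-\frac{\sinh x}x\Big).
\end{equation*}
We bound this by a double commutator, as is customary for Duhamel functions \cite{DLS}. The last factor is at most $\frac x3\sinh x$, as the power series show. Therefore
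\begin{equation}\label{rem}
t^2Z-\mathcal D_mZ\le\frac{t^3}6\sum_je^{-tE_j}M_j ,
\end{equation}
where $M_j=\sum_kw_{jk}(E_k-E_j)$. Since $u$ commutes with $\omega$,
\begin{equation*}
M_j=\langle j|\sum_\alpha u_\alpha Vu_\alpha-V|j\rangle .
\end{equation*}

The contribution of $U$ is at most $U_0$. For the linear term we use the momentum space formula \cite{LL}
\begin{equation*}
\langle\phi|r|\phi\rangle=\frac1{2\pi^2}\int d^3p\,d^3q\,
\frac{|\phi(\mathbf p)-\phi(\mathbf q)|^2}{|\mathbf p-\mathbf q|^4}.
\end{equation*}
It shows that $ar$ contributes
\begin{equation}\label{lin}
\frac a{\pi^2}\int d^3p\,d^3q\,
\frac{1-u(\mathbf p)\cdot u(\mathbf q)}{|\mathbf p-\mathbf q|^4}\,
{\rm Re}\,\phi_j^*(\mathbf p)\phi_j(\mathbf q).
\end{equation}
The kernel is symmetric and nonnegative, so replacing the last factor by $|\phi_j(\mathbf p)|^2$ gives an upper bound.

The $\mathbf q$ integral can then be done exactly. For $\mathbf q=\mathbf p+\rho\hat{\mathbf n}$,
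\begin{equation*}
\frac{1-u(\mathbf p)\cdot u(\mathbf q)}{\rho^2}
=\frac1{\omega_p}\frac{d}{d\rho}\,\frac{\omega_q-\omega_p}{\rho}.
\end{equation*}
The $\rho$ integral is $(1-\mathbf p\cdot\hat{\mathbf n}/\omega_p)/\omega_p$, and the angular integral gives $4\pi/\omega_p$. Hence
\begin{equation}
M_j\le\frac{4a}\pi\langle j|\omega^{-1}|j\rangle+U_0 .
\end{equation}

Now $\sum_je^{-tE_j}\langle j|\omega^{-1}|j\rangle=-Z'/tm$, where the prime denotes $\partial_m$. With $\eta=at^2/3\pi$ and $\zeta=tU_0/6$, Eq.~(\ref{rem}) becomes
\begin{equation}
\mathcal LZ\equiv Z''-\frac{3+2\eta}mZ'-(1-\zeta)t^2Z\ge0 .
\end{equation}

We may assume $\zeta<1$, since $\bar\Delta\ge0$. Put $c=(1-\zeta)/(1+\eta)$, $Y=m^2K_2(mt)$ and $y=Y^c$. We have $\mathcal D_mY=t^2Y$ and $Y'=-tsY$, where $s=K_1/K_2\le mt/2$. It follows that
\begin{equation*}
\frac{\mathcal Ly}{t^2y}=c-c(1-c)s^2+\frac{2\eta cs}{mt}-(1-\zeta)\le0 .
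\end{equation*}
The Wronskian $m^{-3-2\eta}(yZ'-Zy')$ has derivative $m^{-3-2\eta}(y\mathcal LZ-Z\mathcal Ly)\ge0$. It vanishes as $m\to\infty$, because $y$ and $y'$ decay exponentially while $-tZ\le Z'\le0$. It is therefore nonpositive, and $Z/y$ does not increase with $m$. This is the statement $\bar\Delta\ge c\,\Delta_{\rm free}$.

\section{Bounds Relating the Light Quark Masses}

Reference \cite{ACOV} relates $m_s$ to $m_u$ by equating the ground state shift to $\sqrt{p_0^2+m_s^2}-\sqrt{p_0^2+m_u^2}$, with the choice $p_0^2=0.4$ GeV$^2$. An expression of this form is a rigorous bound along the whole leading trajectory, with the momentum fixed by the spectrum.

Let $V$ be central and spin independent. Let $E_\ell$ be the lowest level of angular momentum $\ell$, let $\Delta_\ell$ be its shift, and put $\delta_\ell=E_{\ell+1}(m_u)-E_\ell(m_u)$. {\it Then}
\begin{equation}\label{single}
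\Delta_\ell\le\sqrt{p_\ell^2+m_s^2}-\sqrt{p_\ell^2+m_u^2}\,,
\end{equation}
{\it where $p_\ell$ is the unique positive root of}
\begin{equation}\label{root}
\frac{p_\ell^2}{\sqrt{p_\ell^2+m_u^2}}
=\delta_\ell\left[\ell+1+\frac{m_u^2}{2(p_\ell^2+m_u^2)}\right].
\end{equation}

For the proof, consider (\ref{H}) with $m=m_u$ in $d=2\ell+3$ dimensions. Its partial wave $L$ is equivalent to the three-dimensional wave $\ell+L$, since both involve the Hankel transform of order $\ell+L+\frac12$. The kernel of $e^{-t\omega}$ is positive, so the ground state is unique and spherically symmetric. Its energy is $E_\ell$, and $\delta_\ell>0$.

This energy is unchanged by $\mathbf p\to\mathbf p+\boldsymbol\xi$. At second order in $\boldsymbol\xi$, with $\mathbf v=\mathbf p/\omega$,
\begin{equation*}
\langle\nabla_p^2\omega\rangle=2\sum_{k\ne0}\frac{|\langle k|\mathbf v|0\rangle|^2}{E_k-E_\ell}
\le\frac{2\langle v^2\rangle}{\delta_\ell},
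\end{equation*}
because only $L=1$ states contribute. Written out, this is
\begin{equation}\label{gap}
\delta_\ell\Big\langle\frac{\ell+1}\omega+\frac{m_u^2}{2\omega^3}\Big\rangle
+\Big\langle\frac{m_u^2}{\omega^2}\Big\rangle\le1 .
\end{equation}
The left side is the mean of an increasing convex function of $x=1/\omega$. By (\ref{root}), that function equals one at $x=(p_\ell^2+m_u^2)^{-1/2}$. Jensen's inequality gives $\langle x\rangle\le(p_\ell^2+m_u^2)^{-1/2}$.

Now use the nonstrange state as a trial state for the strange one. With $\epsilon=m_s^2-m_u^2$ and $\gamma=\sqrt{1+\epsilon x^2}$, this gives $\Delta_\ell\le\langle(\gamma-1)/x\rangle$. The derivative of $(\gamma-1)/x$ is $\epsilon/\gamma(\gamma+1)$, so the function is increasing and concave. A second use of Jensen's inequality proves (\ref{single}).

The nonrelativistic limit of (\ref{gap}) is the Bertlmann-Martin bound on the kinetic energy \cite{BM}. Its massless case is contained in Ref.~\cite{HY}. Equation (\ref{single}) covers the intermediate masses of constituent quarks and a finite mass difference.

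Letting $m_u\to0$ and then $m_s\to0$, we bound the coefficient in Eq.~(\ref{umd}):
\begin{equation}\label{beta}
\beta_\ell\le\frac1{2(\ell+1)\delta_\ell}.
\end{equation}
On a linear Regge trajectory $\delta_\ell\propto\ell^{-1/2}$, so $\beta_\ell$ must fall at least as fast as $\ell^{-1/2}$.

The proof needs only an isolated ground state, and in that class (\ref{beta}) is sharp. The Poisson kernel $\psi=(r^2+b^2)^{-\ell-2}$ has $d$-dimensional Fourier transform proportional to $e^{-bp}$. For $m=0$ and $V=-(2\ell+4)b/(r^2+b^2)$, the radially nodeless functions $\psi$ and $\mathbf r\psi$ are eigenstates with energies $-1/b$ and $0$. Then $\delta_\ell=1/b$ and $\beta_\ell=\langle1/2p\rangle=b/(2\ell+2)$.

As an application, take the values $\Delta_0=91$ MeV and $\delta_0=435$ MeV of Ref.~\cite{ACOV}. For $m_u=300$ MeV, Eq.~(\ref{root}) gives $p_0^2=0.304$ GeV$^2$, and hence
\begin{equation}
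m_s\ge0.46\ {\rm GeV}
\end{equation}
for every central potential. The RFT fit gave 495 MeV.

With those two masses, the RFT spacings $\delta_{0,1,2}=435,\ 268,\ 214$ MeV give
\begin{equation}
\Delta_{0,1,2}\le113,\ 104,\ 94\ {\rm MeV}.
\end{equation}
The RFT shifts are 91, 104 and 102 MeV, and the last exceeds its bound. There is no contradiction, since the rotating string carries angular momentum and the RFT is not of the form (\ref{H}). It does show that no central potential can reproduce the RFT spectra with these quark masses.

\section{Predictions for the Strange Spectra}

We return to the flux tube and integrate (\ref{law}) with $R=1$. At a given energy, replacing $m_u$ by $m_s$ lowers $n$ by
\begin{eqnarray}
\nu(E)&=&S(E,m_u)-S(E,m_s),\\
S(E,m)&=&\frac{E\sqrt{E^2-m^2}-m^2\arccosh(E/m)}{2\pi a},\nonumber
\end{eqnarray}
for every $\ell$. The strange level $E^s_{n\ell}$ thus lies on the nonstrange radial trajectory at $n+\nu$. Interpolating $E^2$ linearly in $n$, we obtain
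\begin{equation}\label{pred}
(E^s_{n\ell})^2=E_{n\ell}^2+\big(E_{n+1,\ell}^2-E_{n\ell}^2\big)\,\nu(E^s_{n\ell}).
\end{equation}
Table~\ref{tab} compares this formula with the numerically quantized RFT levels published in Ref.~\cite{ACOV}. No parameter has been adjusted. In the heavy quark limit the same shifts apply to $D_s-D$ and to $B_s-B$.

\begin{table}[t]
\caption{Nonstrange excitation energies from Ref.~\cite{ACOV}, and the shifts given by Eq.~(\ref{pred}). The shifts published in Ref.~\cite{ACOV} are in parentheses. We use its values $a=0.18$ GeV$^2$, $m_u=300$ MeV and $m_s=495$ MeV. For $n=4$ the slope is taken from the preceding interval.}\label{tab}
\begin{tabular}{|c|cccc|}
\hline
$\ell$&$n=1$&$n=2$&$n=3$&$n=4$\\
\hline
&\multicolumn{4}{c|}{$E_{n\ell}$ (GeV)}\\
0&0.644&1.161&1.553&1.881\\
1&1.079&1.484&1.810&2.090\\
2&1.347&1.700&1.993&2.251\\
3&1.561&1.880&2.150&2.392\\
\hline
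&\multicolumn{4}{c|}{$\Delta$ (MeV)}\\
0&114 (91)&109 (99)&101 (99)&91 (120)\\
1&110 (104)&98 (95)&90 (88)&83 (87)\\
2&103 (102)&92 (90)&86 (84)&80 (82)\\
3&98 (99)&88 (87)&83 (82)&78 (79)\\
\hline
\end{tabular}
\end{table}

For the twelve states with $\ell\ge1$ the rms error is 2.6 MeV, against 7.9 MeV for the best common shift. The eight states with $\ell\ge2$ are reproduced to about 2 MeV, although their shifts range from 79 to 102 MeV.

For $S$ waves the formula is no improvement on UMD. The Coulomb term enters the input levels but was omitted from $\nu$. Its importance is measured by $ka/E^2$, which is 0.23 for the $1S$ state and about 0.08 or less for the others. We cannot account for the published $4S$ shift of 120 MeV, which breaks the trend of the rest of that table and should be recomputed.

Continuing the radial trajectories with the slope $\partial E^2/\partial n=1.10$ GeV$^2$, and using $m_c=1.33$ GeV, we predict shifts of about 73 MeV for $D$ states near 4.0 GeV and 65 MeV near 4.5 GeV. UMD would give 91 MeV for both.

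\section{Conclusions}

Relativistic kinematics does impose a universal light quark mass dependence, in the form of the exchange inequality (\ref{exchange}). A common level shift is impossible for any potential obeying (i) and (ii). With linear confinement, the average shift equals that of a free quark within the error (\ref{twosided}). Along the leading trajectory, each shift is bounded through a level spacing by Eq.~(\ref{single}). These statements are exact for the Hamiltonian (\ref{H}).

In the flux tube model the radial quantum number is shifted by an amount that is asymptotically independent of angular momentum. This result is semiclassical. At finite energy it rests on the two extreme orbits and on Table~\ref{tab}, and an error bound for all orbits remains open.

All of our results concern constituent quark models in the heavy quark limit. Corrections of order $1/m_Q$ and the effects of decay thresholds will be needed for a precise comparison with the charmed states.

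\end{document}
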